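\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof that Planar Graphs of Bounded Degree\\ have Bounded Queue Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{queue number} of a graph is the least $k$ for which its vertices can be ordered and its edges split into $k$ classes, none of which contains two nested edges. Bekos, F\"orster, Gronemann, Mchedlidze, Montecchiani, Raftopoulou and Ueckerdt proved that planar graphs of maximum degree $\Delta$ have queue number at most $32(2\Delta-1)^6-1$. The known proofs either lay out a subdivision and transfer the layout back, or combine the product structure theorem with layouts of graphs of bounded treewidth. We give a short, self-contained proof that works on the given graph and yields the bound $4\Delta(\Delta+1)$. It rests on one walk around a breadth-first search tree and one inequality, and it assigns all edges to queues by the same rule.
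\end{abstract}

\section{Introduction}
\label{sec:introduction}

Queue layouts were introduced by Heath, Leighton and Rosenberg~\cite{HLR92,HR92} as the first-in first-out counterpart of book embeddings. In a \emph{queue layout}, the vertices of a graph are placed along a line and the edges are distributed among \emph{queues}, where nested edges must go to different queues. The fewest queues with which this can be done is the \emph{queue number} of the graph. Bounded treewidth implies bounded queue number~\cite{DMW05}, whereas bounded degree does not~\cite{Wood08}.

For planar graphs, a constant bound was conjectured in~\cite{HLR92}. After bounds of $O(\log^2 n)$~\cite{BFP13} and $O(\log n)$~\cite{Duj15} for $n$ vertices, Bekos et al.~\cite{BFG19} confirmed the conjecture for bounded degree, showing that $32(2\Delta-1)^6-1$ queues suffice when the maximum degree is $\Delta$. We are aware of three routes to this theorem.

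The original proof~\cite{BFG19} starts from Pupyrev's drawings on concentric circles~\cite{Pup17}. It subdivides each edge up to three times, replaces certain edges by pairs of complete trees, and lays out the resulting \emph{$\Delta$-matched} graph. It then removes the trees and undoes the subdivision by a lemma of Dujmovi\'c and Wood~\cite{DW05}.

Dujmovi\'c, Morin and Wood~\cite{DMW19} dispense with the trees and with that lemma, and obtain $12\Delta^2+16\Delta+3$ queues. They keep the concentric drawing and the subdivision. They prove four properties of a vertex partition of the subdivided graph and derive from them six properties for the input graph, with separate arguments for tree, level, direct and hooked edges.

Finally, Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJM20} proved the full conjecture, with $49$ queues. Their proof combines the product structure theorem, which comes from a recursive use of Sperner's lemma, with a queue layout of planar $3$-trees~\cite{ABG20} and a lemma that lifts this layout to the product. Refining this route, Pupyrev~\cite{Pup26b} recently obtained $33$ queues; see also~\cite{BGR23,Pup26a}.

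\subsection{Our Contribution}
We prove the theorem of Bekos et al.\ directly, in the following form.

\begin{theorem}\label{thm:main}
If $G$ is a planar graph of maximum degree $\Delta$, then $G$ has a queue layout with at most $4\Delta(\Delta+1)$ queues, and hence with at most $32(2\Delta-1)^6-1$ queues.
\end{theorem}

The second bound follows from the first, since $4\Delta(\Delta+1)\le 8(2\Delta-1)^2$ for $\Delta\ge1$, and there are no edges if $\Delta=0$. In view of~\cite{DJM20,Pup26b}, the contribution is the proof rather than the bound. The proof builds no auxiliary graph, needs neither a special drawing nor a recursive decomposition, and uses no earlier result on graph layouts.

\subsection{Proof strategy}
Walking around a breadth-first search (BFS) tree turns the edges into non-crossing intervals. We view each interval as a brick, whose thickness shrinks by a factor of $\Delta$ from one BFS layer to the next, and we place each brick on top of those whose intervals contain it. Edges that share a vertex then lie at almost the same height. We round the heights and sort each layer by them. The queue of an edge records how far the edge lies above each of its two endvertices. Two nested edges in one queue would give two bricks that overlap.

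Several ingredients come from earlier work. The exponential weights, the rounding, and the order by layer, rounded value and position in the drawing are due to Bekos et al.~\cite{BFG19}. Our heights correspond to their nesting-values and to the distances in the dual tree used in~\cite{DMW19}. Both papers index queues by differences of rounded values, and the rounded height of an edge plays the part that the group of a subdivision vertex plays in~\cite{DMW19}. The walk around a spanning tree is classical in the enumeration of planar maps~\cite{Mul67,Ber07}. What is new is the observation that this walk gives a height to \emph{every} edge of the unmodified graph, after which one inequality (Lemma~\ref{lem:height}) and one non-nesting argument (Section~\ref{step:check}) replace the reductions and the case analysis.

\subsection{Paper organization}
Section~\ref{sec:preliminaries} constructs the intervals and is the only part of the proof that uses planarity. Section~\ref{sec:heights} defines the heights and is the only part that uses the bound on the degrees. Section~\ref{sec:layout} completes the proof of Theorem~\ref{thm:main}. The running time is treated in Section~\ref{sec:time}, and Section~\ref{sec:open} poses two questions.

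\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Queue Layouts}
Graphs are finite and simple. Given a linear order $\prec$ of the vertices, an edge $(u,v)$ \emph{nests} an edge $(u',v')$ if $u\prec u'\prec v'\prec v$. A \emph{queue} is a set of edges none of which nests another.

Layouts of different components can be placed one after the other and can share their queues. From now on, $G$ is therefore a connected planar graph with at least one edge and with all degrees at most $\Delta$. Fix a BFS-tree $T$ of $G$ with an arbitrary root $r$, and let $T_v$ be the subtree formed by a vertex $v$ and its descendants. The \emph{layer} $\ell(v)$ is the distance from $r$ to $v$, which is the same in $T$ and in $G$. The layers of adjacent vertices thus differ by at most one.

\subsection{Interval Representations}
In the next lemma, a single point counts as a closed interval with empty interior.

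\begin{lemma}\label{lem:intervals}
There are closed intervals $I_v\subseteq[0,1]$ for the vertices $v$ of $G$, and $J_e\subseteq[0,1]$ for the edges $e$ of $G$, with the following properties.
\begin{enumerate}[({P.}1)]
\item\label{p:ends} If $e=(u,v)$, then $J_e$ is the interval between a point of $I_u$ and a point of $I_v$.
\item\label{p:layer} If $u\ne v$ and $\ell(u)=\ell(v)$, then $I_u$ and $I_v$ are disjoint.
\item\label{p:subtree} If $J_e$ is not a single point and has an endpoint in $I_v$, then $e$ is a non-tree edge with an endvertex in $T_v$.
\item\label{p:laminar} If $e\ne f$, then $J_e$ and $J_f$ are disjoint or one lies in the interior of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
In a planar drawing of $G$ with polygonal edges, thicken $T$ to a closed topological disk $D$, made of a small disk around each vertex and a thin strip along each tree edge. Cut the boundary of $D$ at a point that lies on the disk of $r$ and on no edge, and identify the cut boundary with $I_r:=[0,1]$. For $v\ne r$, a cut across the middle of the strip from $v$ to its parent splits $D$ in two. Let $I_v$ be the arc of the boundary of $D$ on the side of $T_v$.

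A non-tree edge $e=(u,v)$ meets the boundary of $D$ in two points, one on the disk of $u$ and one on the disk of $v$. Let $J_e$ be the interval between them. For the tree edge $e$ from a vertex $v$ to its parent, let $J_e:=\{\min I_v\}$.

The interval of a child lies in that of its parent, disjoint subtrees have disjoint intervals, and a boundary point on the disk of a vertex $x$ lies in $I_v$ exactly when $x\in T_v$. This gives P.\ref{p:ends}--P.\ref{p:subtree}. The intervals of distinct edges share no endpoint. Moreover, the endpoints of two non-tree edges cannot alternate around $D$, since they are joined by disjoint curves outside $D$. This gives P.\ref{p:laminar}.
\end{proof}

We say that an edge $f$ \emph{encloses} an edge $e$ if $J_e$ lies in the interior of $J_f$. By P.\ref{p:laminar}, this holds as soon as one endpoint of $J_e$ lies in the interior of $J_f$.

\section{The Inequality: Heights of Adjacent Edges}
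\label{sec:heights}

Define the \emph{size} of a vertex $v$, and the \emph{weight} and \emph{height} of an edge $e=(u,v)$, by
\[
s(v):=\Delta^{-\ell(v)},\qquad
w(e):=\frac{\min\{s(u),s(v)\}}{\Delta},\qquad
h(e):=\sum_{g\text{ encloses }e} w(g).
\]
Enclosure is transitive and no edge encloses itself, so
\begin{equation}\label{eq:stack}
h(e)\ge h(f)+w(f)\qquad\text{whenever $f$ encloses $e$.}
\end{equation}

\begin{lemma}\label{lem:height}
If edges $e$ and $f$ have a common endvertex $v$, then $h(e)\le h(f)+s(v)$.
\end{lemma}

\begin{proof}
Let $E_v$ be the set of non-tree edges with an endvertex in $T_v$. Its total weight is at most $s(v)$, by induction from the leaves of $T$. Indeed, $E_v$ is the union of the non-tree edges at $v$ and the sets $E_c$ for the children $c$ of $v$. There are at most $\Delta$ of these edges and sets altogether, and each weighs at most $s(v)/\Delta$.

It now suffices to show that every edge $g$ that encloses $e$ but not $f$ belongs to $E_v$. By P.\ref{p:ends}, the interval $I_v$ contains an endpoint of $J_e$ and an endpoint of $J_f$. The first lies in the interior of $J_g$ and the second does not. Hence $I_v$ contains an endpoint of $J_g$, and $g\in E_v$ by P.\ref{p:subtree}.
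\end{proof}

\section{The Layout: Proof of Theorem~\ref{thm:main}}
\label{sec:layout}

\subsection{Step 1: Construction of the linear order}
The \emph{base} $b(v)$ of a vertex $v$ is the least height of an edge at $v$, rounded down to an integer multiple of $s(v)$. We let $u\prec v$ if
\begin{enumerate}[(C.1)]
\item\label{c:layer} $\ell(u)<\ell(v)$, or
\item\label{c:base} $\ell(u)=\ell(v)$ and $b(u)<b(v)$, or
\item\label{c:left} $\ell(u)=\ell(v)$, $b(u)=b(v)$ and $I_u$ lies to the left of $I_v$.
\end{enumerate}
By P.\ref{p:layer}, this is a linear order.

\subsection{Step 2: Construction of the queues}
The \emph{base} $b(e)$ of an edge $e$ is $h(e)$ rounded down to an integer multiple of $w(e)$. If $x$ is an endvertex of $e$, then $b(x)$ is also a multiple of $w(e)$ that does not exceed $h(e)$. Therefore
\[
b(x)\le b(e)\le h(e)<b(x)+2s(x),
\]
where one term $s(x)$ in the last inequality accounts for the rounding of $b(x)$ and the other comes from Lemma~\ref{lem:height}. The \emph{type} of an edge $e=(u,v)$ with $u\prec v$ is the triple of integers
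\[
(k,\alpha,\beta):=\left(\ell(v)-\ell(u),\ \frac{b(e)-b(u)}{w(e)},\ \frac{b(e)-b(v)}{w(e)}\right).
\]
We use one queue for each type. Here $k\in\{0,1\}$, $s(u)=\Delta^{k+1}w(e)$ and $s(v)=\Delta w(e)$, so $0\le\alpha<2\Delta^{k+1}$ and $0\le\beta<2\Delta$. Both $b(u)$ and $b(v)$ are multiples of $\Delta w(e)$, so $\alpha\equiv\beta\pmod{\Delta}$. Each value of $\alpha$ thus leaves two values of $\beta$, and there are at most $4\Delta+4\Delta^2$ types.

\subsection{Step 3: Edges of the same type do not nest}
\label{step:check}
Suppose that $e=(u,v)$ and $e'=(u',v')$ have the same type and that $u\prec u'\prec v'\prec v$. By C.\ref{c:layer}, we have $\ell(u)\le\ell(u')\le\ell(v')\le\ell(v)$. Since the edges have the same $k$, it follows that $\ell(u)=\ell(u')$ and $\ell(v)=\ell(v')$, and so $w(e)=w(e')$. Since they have the same $\alpha$ and $\beta$, Condition~C.\ref{c:base} gives
\[
0\le b(u')-b(u)=b(e')-b(e)=b(v')-b(v)\le 0.
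\]
All three differences therefore vanish. By C.\ref{c:left}, $I_u$ lies to the left of $I_{u'}$, while $I_v$ lies to the right of $I_{v'}$. By P.\ref{p:ends}, neither of $J_e$ and $J_{e'}$ lies entirely to the left of the other, so by P.\ref{p:laminar} one of the two edges encloses the other. By~\eqref{eq:stack}, their heights differ by at least $w(e)$. But $b(e)=b(e')$, so both heights lie in $[b(e),b(e)+w(e))$. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Time Complexity}
\label{sec:time}

Like the proof in~\cite{BFG19}, ours gives a polynomial-time algorithm. We count an operation on $O(\log n)$-bit words as one step.

\begin{theorem}\label{thm:time}
For a planar graph with $n$ vertices, the layout of Theorem~\ref{thm:main} can be found in $O(n^2)$ time.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and $\Delta\ge2$. A planar embedding~\cite{HT74}, the tree $T$ and the order of all interval endpoints can be found in linear time. Only edges of $E_r$ enclose other edges, so all heights are at most $s(r)=1$. Hence all weights, heights and bases are multiples of $\Delta^{-n}$ in $[0,1]$, and we store them with $n+1$ digits in radix $\Delta$. One sweep through $[0,1]$, which adds $w(e)$ on entering $J_e$ and subtracts it on leaving, yields the heights. In total, the heights, bases and types take $O(n)$ additions, subtractions, comparisons, truncations and shifts, each of cost $O(n)$. Finally, we list the vertices by the left endpoints of their intervals and apply a stable radix sort with key $(\ell(v),b(v))$. This produces $\prec$ in $O(n)$ passes of cost $O(n)$ each.
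\end{proof}

\section{Open Problems}
\label{sec:open}

Our argument does not recover the degree-independent bound of~\cite{DJM20}. It loses one factor of $\Delta$ because a vertex may have many children, and another because it may have many non-tree edges. Can a different choice of heights remove one of these factors without lengthening the proof? More ambitiously, is there a comparably short argument that bounds the queue number of all planar graphs without passing through bounded treewidth?

\end{document}
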